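\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,xspace}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\problem}{\textsc{Biased Graph Cleaning}\xspace}
\newcommand{\cB}{\mathcal B}
\newcommand{\bad}{Y_{\mathrm{bad}}}
\title{LP-branching on biased graphs in less than $4^k$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\problem asks for at most $k$ vertices that meet every unbalanced cycle of a biased graph, where the balanced cycles are given by a membership oracle. Lee and Wahlstr\"om solved it in time $O^*(4^k)$ by LP-branching, and showed that $\Omega(2^k)$ oracle queries are necessary. We show that neither bound is tight. We give a randomised algorithm running in time $O^*((4-\varepsilon)^k)$ for an absolute constant $\varepsilon>0$, which we do not compute. It applies in particular to Group Feedback Vertex Set over arbitrary groups and to Subset Feedback Vertex Set. The analysis shows that an instance on which LP-branching saves nothing would have to have both few and exponentially many essentially different optimal solutions. We also prove that $\Omega(5^{k/2})$ queries are necessary, which rules out an $O^*(2^k)$-time algorithm.
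\end{abstract}

\section{Introduction}

Half-integral LP-relaxations underlie many of the best FPT algorithms for vertex deletion problems. When such a relaxation is persistent, one can branch two ways so that the gap between the budget $k$ and the LP-optimum shrinks by at least $1/2$ in both branches. The search tree then has at most $4^k$ leaves. Iwata, Wahlstr\"om and Yoshida~\cite{IWY} used this to solve \textsc{Group Feedback Vertex Set} and \textsc{Subset Feedback Vertex Set} in time $O^*(4^k)$, and Iwata, Yamaguchi and Yoshida~\cite{IYY} made the dependence on the input size linear. Lee and Wahlstr\"om~\cite{LW} extended the $O^*(4^k)$ bound to all biased graphs, and their framework has since become a tool for other problems~\cite{DJOOW}.

Smaller bases are known in special cases. \textsc{Odd Cycle Transversal} can be solved in time $O^*(2.3146^k)$~\cite{LNRRS}, and \textsc{Feedback Vertex Set} in time $O^*(3.460^k)$ deterministically~\cite{IK} and $O^*(2.7^k)$ with randomisation~\cite{LN}. Building on the recently reported subexponential algorithms for satisfiability, Kundu et al.~\cite{KPSXZ} even obtain a subexponential algorithm for the latter problem. Nothing of that kind is possible for general biased graphs, where $\Omega(2^k)$ oracle queries are needed~\cite{LW}. To our knowledge, the bounds $2^k$ and $4^k$ have remained the best known. In this paper we improve both.

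\paragraph{Biased graphs.}
A \emph{biased graph}~\cite{Z} is a graph $G$ with a class $\cB$ of \emph{balanced} cycles, such that no theta subgraph contains exactly two balanced cycles. A subgraph is balanced if all its cycles are. The standard example is a graph whose edges are labelled by a group, a cycle being balanced if its labels multiply to the identity. In \problem we are given $G$, an integer $k$ and a membership oracle for $\cB$, and we seek a set $X$ of at most $k$ vertices such that $G-X$ is balanced.

\paragraph{Our approach.}
The algorithm of~\cite{LW} grows a balanced region around a root, and repeatedly decides whether to keep or delete a vertex on its boundary. We make these decisions at random, and show that the success probability is exponentially larger than $4^{-k}$. Most types of branching step give a saving directly. The exception is the \emph{plain} step, in which keeping a boundary vertex replaces it by exactly two new ones, as happens in a cubic graph of large girth. For plain steps we argue globally, by contradiction.

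Suppose that the success probability is only about $4^{-k}$. Then a successful run consists almost entirely of plain steps whose outcomes look like fair coin tosses. Its deleted vertices are therefore the leaves of large binary trees. Moreover, the optimal solutions must form few clusters, since each cluster contributes about $4^{-k}$ to the success probability. This trade-off is reminiscent of that of Paturi, Pudl\'ak and Zane~\cite{PPZ}.

We then construct a second run which postpones some trees of the first, so that many of their leaves are reached from another side. Such a vertex is a leaf of two trees, and need not be deleted once it has been detached from both. But $2j$ leaves of a binary tree can be detached by deleting $j$ inner nodes; a similar pairing underlies the algorithm for \textsc{Feedback Vertex Set} in cubic graphs~\cite{UKG}. This yields exponentially many optimal solutions that lie far apart, a contradiction.

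\paragraph{Results and applications.}

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that \problem, with a polynomial-time membership oracle, has a randomised algorithm with running time $O^*((4-\varepsilon)^k)$ and one-sided error.
\end{theorem}

\begin{theorem}\label{thm:lb}
Every bounded-error randomised algorithm for \problem makes $\Omega(5^{k/2})$ oracle queries in the worst case.
\end{theorem}

Thus the optimal base is at least $\sqrt5>2.236$ and strictly less than $4$. We do not determine it. Our proof of Theorem~\ref{thm:main} uses a limit argument and gives no numerical value of $\varepsilon$. The theorem covers the following problems, for which the best bounds we know of were $O^*(4^k)$~\cite{IWY,IYY,LW}.
\begin{itemize}
\item \textsc{Group Feedback Vertex Set}, over any finite or infinite group in which products can be compared with the identity in polynomial time.
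\item \textsc{Subset Feedback Vertex Set}, where a cycle is balanced if it contains no terminal.
\item Meeting all non-monochromatic cycles of an edge-coloured graph.
\end{itemize}

\paragraph{Preliminaries.}
Graphs may have parallel edges, but by subdividing we assume that the input is simple. We identify a vertex set $S$ with the subgraph it induces, and write $N(S)$ and $N[S]$ for its open and closed neighbourhoods. The \emph{distance} between two sets is the size of their symmetric difference. A \emph{solution} is a vertex set that meets every unbalanced cycle.

Contracting a connected balanced subgraph $F$ to one vertex gives a biased graph, and a subgraph containing $F$ is balanced if and only if its image is~\cite{Z}. In particular, balance can be tested on the fundamental cycles of a spanning forest. By contracting the intersection we get the following \emph{gluing property}: the union of two balanced subgraphs with connected intersection is balanced.

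\section{Regions and the local LP}

In this section we restate the local LP of~\cite{LW} combinatorially, and study the states in which branching gives no immediate saving. Fix a biased graph $G$ whose smallest solution has size $k$.

\subsection{Regions and persistence}

A \emph{state} is a biased graph $H$ with a root $r$, where $H-r$ is an induced subgraph of $G$, together with a set $Z$ of \emph{frozen} vertices. Initially $H$ is $G$ with an added isolated root, and $Z=\emptyset$. A vertex of $G$ is \emph{present} until it is \emph{deleted} or \emph{absorbed} into $r$. Solutions of a state may not contain $r$. The neighbours of $r$ are called \emph{tokens}, and $h$ denotes their number. A token is \emph{active} if it is not frozen.

A \emph{region} is a connected balanced set $R\ni r$ that is disjoint from $Z$. A vertex $v\in N(R)$ is \emph{single} if $R+v$ is balanced, and \emph{double} otherwise. The \emph{cost} $c(R)$ counts single neighbours once and double neighbours twice. Let $F_R$ be the subgraph formed by $R$ and the edges that meet $R$. By gluing, $F_R$ is balanced once the double vertices are removed.

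\begin{proposition}[from \cite{LW}]\label{prop:lp}
Given a region $R_0$, an inclusion-maximal cheapest region containing $R_0$ can be found in polynomial time.
\end{proposition}
\begin{proof}
By~\cite[Theorem~4 and Lemma~5]{LW}, the vertex-weighted local LP can be solved in polynomial time, and an optimum can be rounded to one that takes values $1/2$ and $1$ on the neighbours of a connected balanced set $R\ni r$, and $0$ elsewhere. Such an assignment is feasible exactly when the double vertices get value $1$. To apply this, contract $R_0$, subdivide parallel edges, and attach an unbalanced triangle to each frozen vertex, giving all new vertices prohibitive weight. Maximality is obtained by trying to add neighbours one at a time.
\end{proof}

The next lemma is a form of the persistence property~\cite[Lemma~6]{LW}.

\begin{lemma}\label{lem:pers}
Let $R$ be a region, $X$ a solution, and $U$ the component of $r$ in $R\setminus X$. Then
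\[
X^R=(X\setminus R)\cup\{v\in N(R): v\text{ is double or }v\notin N(U)\}
\]
is a solution, and $|X^R|\le |X|+c(R)-c(U)$.
\end{lemma}
\begin{proof}
The graph $H-X^R$ is the union of $F_R-X^R$ and of $H-X^R-(R\setminus U)$, which is a subgraph of $H-X$. Both are balanced, and their intersection is the connected graph $F_U-X^R$. Hence $X^R$ is a solution.

We have $N(U)\subseteq (X\cap R)\cup N(R)$, and each vertex of $X\cap R$ contributes at most $1$ to $c(U)$. Each vertex of $N(R)$ contributes at least as much to $c(R)$ as to $c(U)$, and strictly more if it lies in $X^R\setminus X$. Thus $c(R)-c(U)\ge |X^R\setminus X|-|X\cap R|$.
\end{proof}

Besides deleting vertices, we use two operations. To \emph{root at} a non-token $y$, we add an edge $ry$, declare all cycles through it unbalanced, and contract it. To \emph{advance along} a region, we contract it into $r$ and delete its double neighbours. After any operation, a solution of the new state together with the newly deleted vertices is a solution of the old state. So after $j$ deletions every solution has at least $k-j$ vertices. We call it \emph{optimal} if it has exactly that many.

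A state is \emph{reduced} if all tokens are single and $\{r\}$ is the only cheapest region. Advancing along a region given by Proposition~\ref{prop:lp} always produces a reduced state. To \emph{reduce} is to do this with $R_0=\{r\}$.

\subsection{Structure of plain states}

In a reduced state every region other than $\{r\}$ costs at least $h+1$. We call it \emph{cheap} if it costs exactly $h+1$. The state is \emph{plain} if every active token lies in a cheap region, and no cheap region contains two tokens or has a double neighbour.

Consider a plain state. If $P+r$ is a cheap region containing the token $v$, we call $P$ a \emph{piece} of $v$. It is connected, and apart from $r$ and tokens it has exactly two neighbours, its \emph{children}. A \emph{plain step} at $v$ fixes a maximal piece $P_v$, and either \emph{deletes} $v$ or \emph{keeps} $v$ by advancing along $P_v+r$. We say that $v$ is \emph{linked} to another active token $w$ if some piece of $v$ has $w$ as a neighbour. The following uncrossing argument plays the role of $k$-submodularity in~\cite{IWY}.

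\begin{lemma}\label{lem:links}
\begin{enumerate}[(a)]
\item Let $P$ be a piece of $v$. A component of $P-v$ that is adjacent to another active token has only tokens as neighbours. Being linked is symmetric, and does not depend on the choice of piece.
\item If a plain step leads to a plain state, then the only pair of tokens that can become linked is the pair of children.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be a piece of an active token $w\neq v$, and put $F=F_{P+r}$ and $F'=F_{Q+r}$. Let $I$ be the vertex set of the component of $r$ in $F\cap F'$; it contains all tokens. Put $M=(V(F)\cap V(F'))\setminus I$, $P^-=P\setminus M$ and $Q^-=Q\setminus M$. By gluing, both $F\cup(F'-M)$ and $(F-M)\cup F'$ are balanced.

Call a neighbour \emph{outer} if it is neither $r$ nor a token. An outer neighbour $u\notin M$ of $P^-$ is a child of $P$. An outer neighbour $u\in M$ of $P^-$ is a child of $Q$: if it were in $Q$, its edge to $P^-$ would lie in $F\cap F'$ and have an end in $I$. The symmetric statements hold for $Q^-$, so the numbers of outer neighbours of $P^-$ and $Q^-$ sum to at most four. Each number is at least two, as the state is reduced. Hence both are two, and all four children are accounted for in this way.

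Let $R=P^-\cup Q^-\cup\{r\}$. This set is balanced, and a neighbour of it can be double only if it lies in $M$ and is adjacent to both $P^-$ and $Q^-$. Suppose that some child lies in $I$. Then it is either in $R$, or a single neighbour that was counted twice above. The component of $r$ in $R$ is then a region of cost at most $(h-2)+3$ containing $v$ and $w$, which is impossible. So no child lies in $I$, and $I\setminus N[r]$ is a union of components of $H-N[r]$, all contained in $P\cap Q$. Every neighbour of $w$ in $P-v$ lies in such a component, and that component is also adjacent to $v$. As $P$ and $Q$ were arbitrary, (a) follows.

For (b), if $v$ is deleted then $Q$ remains a piece. Suppose that $v$ is kept with piece $P$, and let $Q'$ be the component of $w$ in $Q^-\setminus P$. In the new state, $Q'+r$ is a region for which the old tokens are single. Its other neighbours are among the two outer neighbours of $Q^-$. Each of these adds at most $1$ to the cost, and a child of $P$, being a token already, adds $1$ only if it is double. Since the new state is plain, $Q'$ is a piece of $w$ that is adjacent to no child of $P$. So $w$ gets no new link.
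\end{proof}

Consider a plain step at $v$ with piece $P$ and children $a,b$. A \emph{bridge} is an edge $ab$, or a component of $H-\{v,a,b\}$ that avoids $r$ and is adjacent to $a$ or $b$, taken with its edges to $a$ and $b$. The \emph{cell} $B$ of the step consists of $a$, $b$ and all bridges whose union with $F_{P+r}$ is balanced. By gluing, $F_{P+r}\cup B$ is balanced. We call the step
\begin{itemize}
\item \emph{soft} if its cell contains an $a$--$b$ path;
\item \emph{touching} if $P$ has a frozen neighbour;
\item \emph{regular} if it is neither soft nor touching, and $v$ is not linked to any token.
\end{itemize}
In a regular step no token is a neighbour of $P$, and each component of $P-v$ is adjacent to at most one child.

\section{The FPT algorithm}

We use iterative compression~\cite{RSV}, and so assume that a solution $Y$ of $G$ of size $k+1$ is given. As in the algorithm of Becker, Bar-Yehuda and Geiger~\cite{BBG}, we describe a polynomial-time random procedure, which is then repeated.

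\subsection{The branching rules}

The procedure moves between reduced states and keeps the active tokens on a stack. The \emph{drop} of a step is twice the number of vertices it deletes, plus the change in $h$. If there is no active token, let $d(y)$ be the drop caused by rooting at $y$ and reducing. Then $d(y)\ge2$ for every unfrozen $y$ on an unbalanced cycle of $H-N[r]$, as the cycle contains two neighbours, or a double neighbour, of any region.

We apply the first rule that fits. Each of Rules 1--4 names a set $A$ of tokens and a region $R_0$. The outcome \emph{delete} deletes $A$ and reduces. The outcome \emph{keep} advances along a maximal cheapest region containing $R_0$.

\begin{description}
\item[Rule 0.] There is no active token. Let $Y'$ be the set of present, unfrozen $y\in Y$ with $d(y)\ge2$. If $Y'=\emptyset$, stop; the run \emph{succeeds} if the deleted vertices form a solution of size $k$. Otherwise pick $y\in Y'$ uniformly. If $d(y)=2$, root at $y$. If $d(y)\ge3$, delete $y$ with probability $3/5$ and root at $y$ otherwise. Then reduce.
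\item[Rule 1.] A cheap region $R_0$ has a double neighbour. Let $A$ consist of one token in $R_0$. Delete with probability $1/2$.
\item[Rule 2.] A cheap region $R_0$ contains a set $A$ of two tokens. Delete with probability $1/3$.
\item[Rule 3.] An active token $v$ lies in no cheap region. Let $A=\{v\}$ and $R_0=\{r,v\}$. Delete with probability $2/3$.
\item[Rule 4.] The state is plain. Let $v$ be the top token, $A=\{v\}$ and $R_0=\{r,v\}$. Delete with probability $1/2$. If $v$ is kept, put its children on the stack in random order.
\end{description}

To recognise the rules, apply Proposition~\ref{prop:lp} with one or two tokens forced into the region and at most one vertex removed from $H$. Removing a vertex lowers any cost by at most $2$, which gives the following drops. In Rule 1 both outcomes have drop $1$ and decrease $h$. In Rules 2 and 3 the outcome of probability $2/3$ has drop $1$, and the other has drop at least $2$. Rule 4 is a plain step; it has drop $1$ and changes $h$ by $\pm1$. A deletion in Rule 0 has drop $2$.

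We add two features, whose purpose is to give enough probability to certain unusual runs.

\emph{Control steps.} At the start, choose $\tau$ uniformly from $\{1/k,2/k,\dots,1\}$. Each time a rule is about to be applied, with probability $\tau$ we instead perform one of five actions, chosen uniformly: freeze the first or second vertex of $A$; freeze the first or second child of the preceding step; or \emph{thaw}, that is, set $Z=\emptyset$ and reduce. An action that makes no sense does nothing, and we abort after $k$ control steps. A thaw has drop at least $-|Z|$, because for any connected balanced set $R\ni r$ the component of $r$ in $R\setminus Z$ costs at most $c(R)+|Z|$.

\emph{Bias.} We distinguish four \emph{classes} of plain steps: all of them, the soft ones, the touching ones, and those that directly follow a soft deletion. Membership in a class is known before the outcome is chosen. At the start, with probability $1/2$, we choose a class, integers $m,j\le k$ and a word $w\in\{\text{keep},\text{delete}\}^m$, each choice having probability at least $2^{-2m-j-2}$. The outcomes of the steps in that class are then drawn in consecutive blocks of $m$. A block equals $w$ with probability $2^{-j}$, and is uniform otherwise.

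\begin{lemma}\label{lem:main}
There are $\varepsilon>0$ and $k_0$ such that the procedure succeeds with probability at least $(4-\varepsilon)^{-k}$ whenever $k\ge k_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the vertices of the input one at a time, maintaining a minimum solution. Adding the new vertex to the old solution gives a solution $Y$, and the new optimum is $|Y|$ or $|Y|-1$. Search for a solution of size $|Y|-1$ by running the procedure $n(4-\varepsilon)^{|Y|}$ times, where $n$ is the order of the input, or by brute force if $|Y|\le k_0$. Reject if the maintained solution exceeds the budget. Each stage errs with probability at most $e^{-n}$, and only true solutions are returned.
\end{proof}

Suppose that Lemma~\ref{lem:main} is false. Then there is a sequence of instances with $k\to\infty$ and
\begin{equation}\label{eq:hard}
\Pr[\text{success}]\le 4^{-k}2^{o(k)}.
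\end{equation}
\emph{We assume this until the end of Section~\ref{sec:two}.} All asymptotics refer to this sequence, and we pass to subsequences freely. Asymptotic bounds on random quantities are meant in expectation. A bound proved for every sequence of choices is automatically uniform in those choices.

\subsection{Strategies and typical runs}

A \emph{strategy} generates a random successful run, while maintaining an optimal solution $X$ of the current state. Strategies occur only in the analysis.

In Rules 1--4 a strategy deletes if $A\subseteq X$, and keeps otherwise. It orders children at random. Whenever it advances along a region $R$, also when reducing, it replaces $X$ by $X^R$; deleted vertices are removed from $X$. In a keep step the region $U$ of Lemma~\ref{lem:pers} contains a token of $A$, so in all cases $c(U)\ge c(R)$. Since no solution is smaller than $X$, the set $X^R$ is optimal and
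\begin{equation}\label{eq:tie}
c(U)=c(R).
\end{equation}
A plain keep step changes $X$ only if its piece meets $X$. We call such a step a \emph{push}; it adds at most the two children to $X$. At a plain step a strategy may also make a \emph{flip}: it tosses a fair coin to choose between $X$ and another optimal solution that prescribes the opposite outcome.

In Rule 0 we give the value $4$ to rooting with $d(y)=2$, the value $3.2$ to rooting with $d(y)\ge3$, and the value $2.4$ to a deletion. A strategy selects a set of \emph{valid} outcomes of total value at least $1.01|Y'|$, and picks one with probability proportional to its value. The valid outcomes are:
\begin{enumerate}[(i)]
\item deleting $y$, if $y\in X$ and $d(y)\ge3$;
\item rooting at $y$, if $y\notin X$ and $y$ is not connected to $r$ in $H-X$;
\item rooting at $y$, if $y\in X$, $d(y)=2$, and some unbalanced cycle that meets $X$ only in $y$ has an edge $yu$ such that $u$ is not connected to $r$ in $H-X$.
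\end{enumerate}
In case (iii) we update $X$ as follows. The set $R\ni y$ absorbed in the step has at most two neighbours in $H$. Follow the cycle from $y$ through $u$ to the first of them, $b$. Let $a$ be the other neighbour, or $a=b$ if there is none, and replace $X$ by $(X\setminus R)+a$. This is an optimal solution of the new state, since if $a\neq b$ then $R+b$ is balanced and $b$ is not connected to $r$. Note that if $Z=\emptyset$, then $r$ is isolated and every $y\in Y'$ has a valid outcome.

Finally, a strategy may use $o(k)$ control steps, and must end with $Z=\emptyset$. All vertices it freezes must lie in a balanced set $K\subseteq V(G)$, which may depend on the run, with $|N_G(K)|=o(k)$.

\begin{lemma}\label{lem:typ}
The following hold for every strategy.
\begin{enumerate}[(a)]
\item Each run is at least $4^{-k}2^{-o(k)}$ times as likely under the procedure as under the strategy.
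\item Fix a class and a word $w$ of length $m$, and cut the outcomes in that class into consecutive blocks of length $m$. If there are $N$ blocks and $N_w$ of them equal $w$, then $|N_w-2^{-m}N|=o(k)$.
\item There are $o(k)$ flips and $o(k)$ steps that are not plain, and the latter delete $o(k)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be the probability of the run under the procedure, divided by its probability under the strategy. The expectation of $\rho$ is at most the success probability.

The drops of a successful run sum to $2k$, so those of Rules 0--4 sum to at most $2k+o(k)$. For a suitable $\tau$, the decisions about control steps contribute a factor $2^{-o(k)}$ to $\rho$. Without bias, a step of Rule 1 or 4 contributes $1/2$, or $1$ if it is a flip. A step of Rule 0, 2 or 3 with drop $d$ contributes at least $2^{-d}1.003^d$; for Rule 0 the contribution is at least $1.01\cdot2^{-\min(d,3)}$. Hence
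\[
\rho\ge 4^{-k}\,2^{-o(k)}\,2^f\,1.003^{\Delta},
\]
where $f$ counts flips and $\Delta$ is the total drop in Rules 0, 2 and 3. This proves (a), and with \eqref{eq:hard} it gives $f+\Delta=o(k)$.

Under the bias towards $w$ with $\theta=2^{-j}$, the lower bound on $\rho$ is multiplied by a constant times
\[
(1-\theta)^{N-N_w}(1-\theta+2^m\theta)^{N_w}\ge\exp\bigl(\theta(2^mN_w-N)-O_m(\theta^2k)\bigr).
\]
As $\theta$ can be arbitrarily small, \eqref{eq:hard} shows that the positive part of $2^mN_w-N$ is $o(k)$. This holds for all words of length $m$, which proves (b).

By (b) with $m=1$, the plain steps change $h$ by $o(k)$ in total. Rules 0, 2 and 3 increase $h$ by at most $\Delta$, control steps do not increase it, and Rule 1 decreases it. As $h$ starts and ends at $0$, Rule 1 is used $o(k)$ times. So the steps that are not plain have total drop $o(k)$ and change $h$ by $o(k)$, and (c) follows.
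\end{proof}

\subsection{Trees}

We name plain steps after their tokens, so that a keep step is the \emph{parent} of the steps at its children. We define \emph{complete subtrees} recursively. A plain deletion is one, called a \emph{leaf}. A plain keep step, followed immediately by complete subtrees of its two children, is also one.

\begin{lemma}\label{lem:cover}
For all $\ell$ and $\eta>0$ there is an $m$ with the following property. Mark any $o(k)$ steps in the run of a strategy. Then all but $\eta k+o(k)$ steps lie in a complete subtree of at least $\ell$ steps whose parent has a complete, unmarked subtree of at most $m$ steps. In particular, all but $o(k)$ steps have a parent with a complete, unmarked subtree.
\end{lemma}
\begin{proof}
Mark also the $o(k)$ steps that are not plain or that turn a frozen vertex into a token. Between marks, the subtrees are determined by the sequence of outcomes. In a two-sided sequence of fair coin tosses, almost surely every position has a finite subtree and infinitely many ancestors, by recurrence of the simple random walk. So for large $m$, and a uniformly random block much longer than $m$, the required subtrees exist inside the block for all but an expected $\eta/2$ fraction of the positions. Apply Lemma~\ref{lem:typ}(b) to blocks of that length, noting that only $o(k)$ of them are affected by marks.
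\end{proof}

A vertex that enters $X$ other than by a flip becomes a token at that moment, or is deleted. If it is later a leaf with a parent, then the parent was a push. Hence, if each flip changes $O(1)$ vertices,
\begin{equation}\label{eq:close}
\#\{\text{deleted vertices outside the initial solution}\}\le 2\cdot\#\{\text{pushes}\}+o(k).
\end{equation}

\begin{lemma}\label{lem:touch}
Only $o(k)$ plain keep steps have a piece that meets $N_G[K]$, and only $o(k)$ steps are touching. If there are $s$ soft steps, then at most $2s+o(k)$ steps are not regular.
\end{lemma}
\begin{proof}
The output has at most $|N_G(K)|$ vertices in $K$, since they could be replaced by $N_G(K)$. Mark the steps that delete a vertex of $K$, or that delete or absorb a vertex of $N_G(K)$. The kept pieces and leaves of a complete subtree form a connected set, so if this set meets $N_G[K]$ then the subtree has a mark. Now Lemma~\ref{lem:cover} gives the first claim. It bounds the touching keep steps, and Lemma~\ref{lem:typ}(b) then bounds the touching deletions.

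Suppose that the parent of $v$ has a complete subtree without touching steps. By Lemma~\ref{lem:links}, $v$ can be linked only to its sibling. The link is an edge, or a component of $H-N[r]$ attached only to the two siblings, and in either case it is a bridge that makes the parent soft. So $v$ is regular unless it or its parent is soft.
\end{proof}

Let $x$ be deleted in a regular step. Each component of $P_x-x$ is left with at most one neighbour, and is balanced together with that neighbour. We call its vertices \emph{dead}. In later states a dead vertex lies on no unbalanced cycle, in no optimal solution, and on no path between vertices that are not dead. Rooting at it has drop at most $1$, and a cheapest region that contains the neighbour of a dead component contains the whole component. By induction, dead vertices are never tokens, children or frozen.

We classify the edges of $G$ from $x$ to vertices that were not deleted before $x$. Those going to absorbed vertices form the \emph{backward group}. For each child $a$, those going to $a$ or to components of $P_x-x$ adjacent to $a$ form a \emph{forward group}. The remaining ones are \emph{idle}. By the ends of a group we mean the ends other than $x$, and the group \emph{meets} a set that contains one of them.

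Let $p$ have a complete subtree of regular steps, and let $u$ be a child of $p$. We write $T_u$ for the union of the pieces kept in the subtree of $u$, and $T_u^+$ for the union of $T_u$ and the components of $P_p-p$ adjacent to $u$. If $u$ is kept, we call $T_u$ a \emph{tree} with \emph{top} $u$ and parent $p$. Its \emph{nodes} are the tokens kept in the subtree of $u$, and its leaves are those of that subtree.

\begin{lemma}\label{lem:tree}
The following hold in $G$.
\begin{enumerate}[(a)]
\item Every neighbour of $T_u^+$ is $p$, a leaf of the subtree of $u$, or a vertex deleted before that subtree. No vertex of $T_u-u$ has an undeleted neighbour outside $T_u$. The backward group of a leaf ends in the piece of its parent.
\item The set $T_u^+$ is met by no idle edge, and by no backward group other than those of the leaves of the subtree. A forward group that meets $T_u^+$ has all its ends in $T_u^+$, within one piece.
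\item Let $C$ be an unbalanced cycle through a regularly deleted vertex $x$. If $C$ avoids the vertices deleted before $x$, then it uses no idle edge of $x$ and at most one edge of each forward group. If $x$ is a leaf below $p$ and no other vertex of $C$ is ever deleted, then $C$ uses at most one backward edge of $x$.
\item For every set $I$ of leaves of a tree $T_u$ there is a set $J$ of at most $\lceil|I|/2\rceil$ nodes such that each component of $T_u-J$ is met by the backward group of at most one vertex of $I$, and a component containing $u$ by none.
\end{enumerate}
\end{lemma}
\begin{proof}
When a piece is absorbed in a regular step, its only present neighbours are its children, and only its token has absorbed neighbours. This gives (a) and the claim on backward groups. The components reached by idle edges are never absorbed. A kept piece that is met by a forward group contains the child of that group, and hence all its ends. If that child is $p$, the ends are $p$ or lie in components of $P_p-p$ that are adjacent to no child. This gives (b).

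A cycle that violates the first part of (c) lies within $P_x$ and one of its children, so it is balanced. For the second part, the piece of the parent is connected and balanced together with $x$. Glue it to the balanced graph on the vertices that are never deleted.

For (d), repeatedly take a lowest node with two leaves of $I$ below it, put it in $J$, and remove these two leaves from $I$. If one leaf is left over, add $u$ to $J$. By (a), each node separates the sets $T^+$ of its two children from each other and from the rest of the tree.
\end{proof}

\section{Rigidity of hard instances}

We now show that \eqref{eq:hard} leaves room for few optimal solutions, and use this to exclude two kinds of local exchange.

\subsection{Few optimal solutions}

Call $(p,x)$ a \emph{soft pair} if $p$ has a complete subtree without touching steps, $x$ is a child of $p$ that is deleted in a soft step, and the sibling of $x$ is either processed before $x$ or deleted. Suppose that there are $s$ soft steps. By Lemma~\ref{lem:typ}(b), applied to two classes, at least $s/4-o(k)$ soft deletions are directly followed by a plain deletion. By Lemmas~\ref{lem:cover} and~\ref{lem:touch}, there are therefore at least $s/4-o(k)$ soft pairs.

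\begin{lemma}\label{lem:softex}
Let $(p,x)$ be a soft pair, $L$ the set of leaves below $p$, and $B$ the cell of $x$. Let $X$ be an optimal solution of the state after the subtree of $p$. After moving at most one vertex of $X$ within $B$, the set $X\cup(L-x+p)$ is an optimal solution of the state before the subtree.
\end{lemma}
\begin{proof}
Let $a,b$ be the children of $x$. After the subtree, $B$ is a connected balanced subgraph that is attached only at $a$ and $b$. If $X$ contains another vertex of $B$, we replace that vertex by $a$.

Now consider the state before the subtree. Let $D$ consist of the components of $P_p-p$ adjacent to a child of $p$, the other pieces kept below $p$, and the components of $P_x-x$ adjacent to neither $a$ nor $b$. By Lemma~\ref{lem:links} we have $N(D)\subseteq L+p$, and $x$ has no neighbours outside $D\cup V(B)\cup L\cup\{p\}$. The set $D+x$ is balanced, since it would be absorbed if $x$ were kept. So an unbalanced cycle that avoids $X\cup(L-x+p)$ avoids $D$, and passes through $x$ by two edges going to $B$. But $B$ is balanced together with these edges. If $X$ contains $a$ or $b$, the cycle cannot leave $B+x$. Otherwise $X$ avoids $B$, and the cycle is balanced by gluing along $B$.
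\end{proof}

There is a simpler exchange at a regular step with $v\notin X$ and $P_v\cap X\neq\emptyset$. Here $(X\setminus P_v)+v$ is a solution, so $|P_v\cap X|=1$, and we can flip to this solution. We call this a \emph{basic flip}.

\begin{lemma}\label{lem:few}
There is a family of $2^{o(k)}$ optimal solutions of $G$, called \emph{centres}, such that every optimal solution is within distance $o(k)$ of a centre. Consequently, the optimal solutions have only $2^{o(k)}$ distinct intersections with any set of $O(k)$ vertices.
\end{lemma}
\begin{proof}
Fix $\eta>0$, and take $m$ from Lemma~\ref{lem:cover} with $\ell=1$. For an optimal solution $X_0$, consider the strategy that starts from $X_0$, uses no control steps, and flips whenever an optimal solution within distance $4m+4$ of $X$ prescribes the opposite outcome.

Let $(p,x)$ be a soft pair whose subtree has at most $m$ steps and no flip. The subtree changes the solution by a distance of at most $4m$, so by Lemma~\ref{lem:softex} the strategy should have flipped at $p$. Hence there is no such pair. Marking the flips in Lemma~\ref{lem:cover}, we see that there are $O(\eta k)$ soft pairs. So there are $O(\eta k)$ soft steps, and $O(\eta k)$ steps that are not regular. Every regular push is a flip. By \eqref{eq:close}, with probability at least $1/2$ the output is within distance $C\eta k$ of $X_0$, for an absolute constant $C$.

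By Lemma~\ref{lem:typ}(a), the procedure outputs a solution this close to $X_0$ with probability at least $4^{-k}2^{-o(k)}$. By \eqref{eq:hard}, a maximal family of optimal solutions with pairwise distances above $2C\eta k$ has only $2^{o(k)}$ members. Now let $\eta$ tend to $0$ slowly.
\end{proof}

\subsection{Soft and crossed steps}

We twice use the fact that a digraph of bounded out-degree has an independent set containing a constant fraction of its vertices.

\begin{lemma}\label{lem:regular}
For every strategy, all but $o(k)$ steps are regular.
\end{lemma}
\begin{proof}
Otherwise, by Lemmas~\ref{lem:cover} and~\ref{lem:touch}, some run has $\Omega(k)$ soft pairs $(p_i,x_i)$ with subtrees of bounded size, and hence $\Omega(k)$ with disjoint subtrees. Let $D_i$ be the connected set formed by the kept pieces and leaves below $p_i$. The cell of $x_i$ meets no earlier $D_j$. A later $D_j$ that meets the cell contains a child of $x_i$ or has a leaf in the rest of the cell. The output has at most one vertex there, as two could be replaced by a child. So the cell meets at most three sets $D_j$, and we can retain $\Omega(k)$ pairs for which it meets no other retained $D_j$.

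Choose any subset of the retained pairs. Build a solution by going through the run backwards, adding the deleted vertices and applying Lemma~\ref{lem:softex} at the chosen pairs. The result is optimal, and it contains $x_i$ exactly if pair $i$ was not chosen. This contradicts Lemma~\ref{lem:few}.
\end{proof}

Let $p$ have a complete subtree of regular steps, with first child $u$ and second child $w$. We call $p$ \emph{crossed} if some leaf $x$ of the subtree of $u$ has a neighbour in $T_w$. In a tree $T$ without crossed steps, no leaf has a forward group that meets $T^+$.

\begin{lemma}\label{lem:cross}
A strategy with $o(k)$ pushes has $o(k)$ crossed steps.
\end{lemma}
\begin{proof}
Call a crossed step $p$ \emph{loose} if $x$ can be chosen so that $T_w+x$ is balanced and no forward group of $x$ meets $T_u$. Suppose that some run has $\Omega(k)$ loose steps with disjoint subtrees. We retain $\Omega(k)$ of them, so that no $x$ has a forward group meeting a piece kept in another retained subtree. For any subset of these steps, replace each $x$ by its $p$ in the output. The result is a solution. Indeed, let $x$ be the earliest deleted vertex on a surviving unbalanced cycle. The sets $T_u^+$ and $T_w^+$ have no surviving neighbour but $x$, and each is balanced together with $x$. So the cycle uses no backward edge, and no edge of a forward group that meets $T_w$. This contradicts Lemma~\ref{lem:tree}(c). The resulting solutions contradict Lemma~\ref{lem:few}. Hence only $o(k)$ loose steps have no loose step below them, and by Lemma~\ref{lem:cover} there are $o(k)$ loose steps in all.

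Consider the moment after a plain keep step, before its children are ordered. For a child $a$, let $S_a$ be its component in $H-r-X$, or the empty set if $a\in X$. Call the step \emph{risky} if the children can be named $a,b$ so that some $x\in X$ makes $S_a+x$ unbalanced, while $x$ equals $b$ or is adjacent to $S_b$. With probability $1/2$, the child $a$ is then processed first.

By Lemmas~\ref{lem:cover} and~\ref{lem:regular} we may restrict attention to complete regular subtrees without flips and pushes. In these, $S_a=T_a$ and $S_b=T_b$. If $a$ is first, then $x$ is a leaf below $a$, so one forward group of $x$ meets $T_b$. The other meets $T_a$, since $T_a+x$ is unbalanced. The step in the subtree of $a$ that is crossed by this second group is loose. So only $o(k)$ risky steps have $a$ first, and therefore only $o(k)$ steps are risky.

Finally, if a leaf $x$ makes some step crossed, then the lowest such step is loose or risky. The claim follows by Lemma~\ref{lem:cover}.
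\end{proof}

\section{Reaching a leaf from two sides}\label{sec:two}

We now construct two runs, and combine their trees to contradict Lemma~\ref{lem:few}.

\subsection{The first run}

Consider a strategy that uses no control steps and makes exactly the basic flips. It has $o(k)$ pushes. Passing to a subsequence, we fix one of its runs for each instance, so that all the bounds above hold for these runs. Let $X_1$ be the output of this \emph{first run}, and let $E\subseteq X_1$ be the $o(k)$ vertices that were not deleted in regular steps.

The \emph{weight} of a kept piece is the number of forward groups that meet it. The weights sum to at most $2k$. We may assume that for each $j$ the pieces of weight $j$ have total weight $(s_j+o(1))k$, for a constant $s_j$. If a threshold tends to infinity slowly enough, the pieces below it have total weight $(\sum_js_j+o(1))k$. We call these pieces \emph{light}. Only $o(k)$ pieces are not light, and any $o(k)$ light pieces have total weight $o(k)$.

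Mark the steps that are crossed, are not regular, or keep a piece that is not light. Apply Lemma~\ref{lem:cover} with $\ell\to\infty$ and $\eta\to0$ slowly, and take the maximal subtrees it provides. We obtain $o(k)$ disjoint trees with $k-o(k)$ leaves in total.

Choose each tree independently with probability $\beta=1/200$, and let $W$ be the union of the sets $T^+$ over the chosen trees $T$. Let $L$ be the set of leaves of chosen trees that have no forward group meeting $W$. Let $\bad$ consist of the vertices of $Y$ that lie in $W\cup E$, or that lie in $X_1\setminus E$ and have at least two groups meeting $W$. Each group meets at most one set $T^+$. So in expectation $|L|\ge\beta(1-2\beta)k-o(k)$ and $|\bad|\le\beta(1+3\beta)k+o(k)$, and for large $k$ we can fix a choice with
\begin{equation}\label{eq:choice}
|L|\ge 0.923\,|\bad|+k/5000.
\end{equation}

We also need trees of bounded size. Apply Lemma~\ref{lem:cover} with $\ell=10^6$ and $\eta=10^{-6}$, marking the tops of the trees and all steps outside them. The resulting maximal subtrees that lie in chosen trees are the \emph{first twigs}.

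\subsection{The second run}

The second strategy starts from $X=X_1$. It thaws once, and afterwards it continues like the first. Until the thaw it behaves as follows.
\begin{enumerate}[(S1)]
\item If the set $A$ of the current rule contains a vertex that lies in a chosen tree and not in $X$, it freezes that vertex.
\item A first twig becomes \emph{exposed} when one of its leaves is first deleted in a plain step that has a child in the twig. With probability $\pi$ the strategy then freezes this child, which we call a \emph{pin}.
\item It makes exactly those basic flips in which the piece is disjoint from $E$.
\item In Rule 0 it uses all valid outcomes, except that it requires $y\notin W$ in case (ii) and $u\notin W$ in case (iii). If their total value is below $1.01|Y'|$, or if $Y'=\emptyset$, it thaws instead.
\end{enumerate}
We let $\pi$ tend to $0$ so slowly that $|E|$, the number of trees, and both $o(k)$ terms in Lemma~\ref{lem:few} are $o(\pi k)$. The coins for the pins are tossed in advance, one for each twig, and we ignore the event, of probability $o(1)$, that more than $\pi k$ of them succeed. The earlier lemmas are applied with these coins fixed.

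Let $S$ consist of $r$ and the present vertices that are neither dead nor in $X$. A vertex that leaves $X$ is deleted, absorbed or dead, so $S$ is disjoint from $X_1$. Also, every vertex of $X\setminus X_1$ is a token.

\begin{lemma}\label{lem:gate}
Until the thaw, the following hold for every chosen tree $T$.
\begin{enumerate}[(a)]
\item The set $T^+\cap S$ has at most one neighbour in $S$.
\item At most one vertex of $T\cap S$, the \emph{gate}, has a neighbour in $S\setminus T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially this is Lemma~\ref{lem:tree}(a). The graph $H[S]$ changes only by removing vertices, joining $r$ to a vertex outside $W$, and contracting a connected set that contains $r$. For an advance this set is $U\cap S$, by the definition of $X^R$. In case (iii) it consists of $r$ and the part of the cycle from $u$ up to, but excluding, $b$. These operations preserve (a). They preserve (b) unless the contracted set contains the gate $g$, and in case (iii) only $b$ can become a new gate.

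Suppose then that we advance along $R$ and that $g\in U$. Let $U'$ be the component of $r$ in $U-g$, and let $t$ be the number of neighbours of $U$ in $T\cap S$. None of these is adjacent to $U'$, so $c(U')\le c(U)+1-t$. In a keep step we have $g\notin A$ by (S1), so $U'$ still contains a token of $A$. Hence $c(U')\ge c(R)$ in all cases, and \eqref{eq:tie} gives $t\le1$.
\end{proof}

A vertex frozen by (S1) is a gate, and its tree never gets another gate. So there are $o(k)$ control steps. Let $K$ be the union of the first-run sets $P_u\cup(P_p-p)$, where $u$ is the top of a chosen tree or a node whose piece contains a vertex that gets frozen, and $p$ is the parent of $u$. The set $K$ is disjoint from $X_1$, and so is balanced. Its neighbours are $o(k)$ nodes and leaves, vertices of $E$, and vertices with a forward group meeting one of $o(k)$ light pieces. Hence $|N_G(K)|=o(k)$, and we have indeed defined a strategy.

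Every regular push is a flip or absorbs a vertex of $E$. By Lemma~\ref{lem:regular} there are $o(k)$ pushes, so Lemma~\ref{lem:cross} applies. Let $X_2$ be the optimal solution of $G$ formed, just before the thaw, by $X$ and the deleted vertices. All tokens are frozen at that time, so \eqref{eq:close} shows that $X_1$ and $X_2$ are at distance $o(k)$.

\begin{lemma}\label{lem:progress}
At least $k/5000-o(k)$ vertices of $L$ are deleted before the thaw.
\end{lemma}
\begin{proof}
Consider the state just before the thaw. All tokens are frozen, so those in $S$ are gates. By Lemma~\ref{lem:gate}(a), the component of $r$ in $H[S]$ lies in $W+r$. Hence every vertex of $Y_S=Y'\setminus(X\cup W)$ offers an outcome of value at least $3.2$.

We claim that every $y\in (Y'\cap X)\setminus\bad$ offers an outcome of value at least $2.4$. This is clear if $d(y)\ge3$. Otherwise, since $X$ is optimal, there is an unbalanced cycle through $y$ whose other vertices lie in $S$. We need a neighbour of $y$ on this cycle to lie outside $W$. Suppose that both lie in $W$. As $y\in X_1\setminus\bad$, the two edges belong to one group and end in one set $T^+$. By Lemma~\ref{lem:gate}(a) the cycle has at most one vertex outside $T^++y$. This vertex is not $r$, which has at most one neighbour in $T^+\cap S$. So the cycle contradicts Lemma~\ref{lem:tree}(c) for the first run, and the claim follows.

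Since the strategy thaws, and $L$ is disjoint from $\bad$, we get
\begin{equation}\label{eq:pool}
2.19\,|Y_S|+1.39\,|L\cap X\cap Y'|\le1.01\,|\bad|.
\end{equation}
Let $L_0=(L\cap X)\setminus Y'$. Apply Lemma~\ref{lem:tree}(d) to the vertices of $L_0$ in each chosen tree, and add the parents of the chosen trees. This gives a set $J$ of size at most $|L_0|/2+o(k)$. We claim that $(X\setminus L_0)\cup Y_S\cup Z\cup J$ meets every unbalanced cycle of $H$. A cycle $C$ that avoids this set lies in $H-N[r]$, and its vertices are in $S\cup L_0$. If $C$ meets some $T^+\subseteq W$, it must use a backward edge of a vertex of $L_0$. By the choice of $J$ it returns through another backward edge of the same vertex, contradicting Lemma~\ref{lem:tree}(c). So $C$ avoids $W$. But $C$ contains a vertex of $Y$, which then lies in $Y'\setminus W\subseteq Y_S\cup(X\setminus L_0)$. This proves the claim.

As $X$ is optimal, $|L_0|\le2|Y_S|+o(k)$. With \eqref{eq:pool} this gives $1.095\,|L\cap X|\le1.01\,|\bad|+o(k)$. By \eqref{eq:choice}, at least $k/5000-o(k)$ vertices of $L$ are not in $X$. All but $o(k)$ of these are in $X_2$, and so have been deleted.
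\end{proof}

A first twig $T$ is \emph{intact} if $T^+$ is disjoint from $X_2$ and all neighbours of $T^+$ in $X_1$ lie in $X_2$. A single vertex of $E$ may be adjacent to many twigs, and the pins are there to handle this.

\begin{lemma}\label{lem:intact}
All but $o(k)$ exposed twigs are intact.
\end{lemma}
\begin{proof}
A vertex of $X_2\setminus X_1$ lies in at most one set $T^+$, and a vertex of $X_1\setminus E$ is adjacent to at most three. It remains to consider the vertices of $E\setminus X_2$, which by (S3) have been absorbed.

For a centre $X^\circ$ and a set $E'\subseteq E$, consider the family of first twigs $T$ for which $T^+$ avoids $X^\circ$ and has a neighbour in $E'$. There are $2^{o(\pi k)}$ such families. Fix $\eta>0$. The coin of a twig is consulted only when the twig becomes exposed. By a Chernoff bound and a union bound, with probability $1-o(1)$ every family with at least $\eta k$ exposed members receives at least $\pi\eta k/2$ pins.

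Now let $E'=E\setminus X_2$, and let $X^\circ$ be a centre closest to $X_2$. If a member $T$ of this family has a pin, follow a path from $E'$ through $T^+$ to the pin. Its first vertex that is not absorbed is deleted or a token, so it lies in $X_2\setminus X^\circ$ or is a gate. Hence the family has only $o(\pi k)$ pins, and so it has fewer than $\eta k$ exposed members. Only $o(k)$ sets $T^+$ meet $X^\circ$, and $\eta$ was arbitrary.
\end{proof}

\subsection{Many optimal solutions}

Fix a \emph{second run} for which the bounds above hold. Mark its crossed steps, its steps that are not regular, and the keep steps before the thaw whose piece meets $N_G[K]\cup X_1$. Apply Lemma~\ref{lem:cover} with $\ell=10^6$ and $\eta=10^{-6}$. The resulting maximal subtrees before the thaw are the \emph{second twigs}.

Every second twig is disjoint from $W$. Indeed, it is connected and avoids $X_1\cup N_G[K]$. If it met $W$, it would lie inside a chosen tree, and by (S1) its top would have been frozen and not kept.

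\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $L^*$ be the set of vertices of $L$ that are leaves of both a first and a second twig. By Lemma~\ref{lem:progress}, $|L^*|\ge198\cdot10^{-6}k-o(k)$. There are at most $2\cdot10^{-6}k+o(k)$ twigs of each kind. Below, pieces, children, forward groups and the order of deletion refer to the second run.

From each first twig, discard the three vertices of $L^*$ that are deleted last. Let $x$ be a remaining leaf of the first twig $T$. One of the three, say $x'$, is not a child of $x$, and it is not in $P_x$ since dead vertices are never deleted. Take a path from $x$ to $x'$ through $T$. Unless $T$ is one of the $o(k)$ twigs that meet $X_2$, no inner vertex of the path is deleted. Its first edge is not backward in the second run, as $T\subseteq W$. So the path leaves $P_x$ through a child $a(x)\in T$. In particular $T$ is exposed. The twigs have bounded size, so by Lemma~\ref{lem:intact} we lose only $o(k)$ vertices by discarding all twigs that are not intact.

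Let $B(x)$ be the union of the components of $P_x-x$ adjacent to $a(x)$. It is disjoint from $X_2$. Suppose that the forward group of $a(x)$ has an end $u$ outside $T^+$. Since $T$ is intact, $B(x)\setminus T^+$ then contains a path from $u$ to the parent of $T$. This happens for at most one leaf $x$ of $T$. For a later leaf $x'$, the corresponding path would meet $B(x)$ and avoid $a(x)$, and so would lie in $B(x)$; but $x'$ is not adjacent to $B(x)$. We discard this one leaf from each twig.

At least $190\cdot10^{-6}k-o(k)$ vertices remain. For each of them, one forward group consists of edges into $W$, which by the definition of $L$ are backward edges of the first run. The other forward group meets at most one second twig, and not the twig of $x$ itself. Select each second twig with probability $1/2$, and retain $x$ if its twig is selected and its forward groups meet no selected twig. For some selection we retain at least a quarter of the vertices.

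Regard the retained vertices as the edges of a bipartite multigraph between first and second twigs. It has at least $47\cdot10^{-6}k-o(k)$ edges and at most $4\cdot10^{-6}k+o(k)$ vertices. Its cycle space therefore contains $2^{\Omega(k)}$ sets $I$, each having an even number of leaves in every twig. Given such a set $I$, apply Lemma~\ref{lem:tree}(d) in all twigs of both kinds. We get a set $J$ of at most $|I|/2+|I|/2$ nodes.

We claim that $(X_2\setminus I)\cup J$ is a solution. Suppose that an unbalanced cycle $C$ avoids it, and let $x$ be the earliest deleted vertex of $I$ on $C$. If $C$ uses a backward edge of $x$ in either run, it enters a component of $T-J$, where $T$ is the corresponding twig. All neighbours of this component lie in $J\cup X_2$, and its only edges to $I$ are backward edges of $x$ in that run. So $C$ returns through another such edge, contradicting Lemma~\ref{lem:tree}(c). Hence $C$ uses no backward edge of $x$ in the second run, and no edge of the forward group of $a(x)$. Only one forward group and the idle edges are left, which again contradicts Lemma~\ref{lem:tree}(c).

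We have found $2^{\Omega(k)}$ optimal solutions with distinct intersections with $L^*$. This contradicts Lemma~\ref{lem:few}. So no sequence of instances satisfies \eqref{eq:hard}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lower bounds}

As in~\cite{LW}, we hide one balanced cycle among many candidates. The improvement comes from a gadget that offers five routes at the price of two deletions.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume that $k=2t$; for odd $k$, add a disjoint unbalanced triangle. The Wagner graph has vertex set $\mathbb Z_8$ and edges $\{i,i+1\}$ and $\{i,i+4\}$. Five of its cycles through the edge $\{0,1\}$ can each be made the only cycle by deleting two vertices. For $i\in\{5,6,7,0\}$, deleting $i+5$ and $i+7$ leaves only the cycle $i,i+1,\dots,i+4$. Deleting $2$ and $7$ leaves only the cycle $0,1,5,4$.

Take $t$ copies of this graph, remove the edge $\{0,1\}$ from each, and join vertex $1$ of each copy to vertex $0$ of the next, cyclically. The resulting cubic graph $G$ has $8t$ vertices and $12t$ edges. Deleting $j\le2t$ vertices leaves at least $12t-3j\ge8t-j$ edges, and hence leaves a cycle. So $\cB=\emptyset$ gives a negative instance.

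Choosing one of the five routes in every copy gives $5^t$ cycles $C$, each of which is the only cycle left after deleting some $2t$ vertices. For each of them, $\cB=\{C\}$ defines a biased graph and a positive instance. An algorithm with error probability at most $1/3$, when run with $\cB=\emptyset$, must therefore query each such $C$ with probability at least $1/3$. It makes at least $5^t/3$ queries in expectation.
\end{proof}

\section{Conclusions}

The best possible base of the exponent for randomised \problem algorithms lies in the interval $[\sqrt5,4)$. Thus the bound given by half-integrality is not the limit for LP-branching on biased graphs, while the base $2$ achieved in~\cite{LW} for the rooted problem cannot be reached for the global one.

Determining the exact base remains open, as do finding a substantial explicit value of $\varepsilon$ and removing the randomisation. Our lower bound relies on vertex deletions, and leaves open whether the edge-deletion version can be solved in time $O^*(2^k)$.

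\end{document}
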